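\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\mypara}[1]{\smallskip\noindent\textit{#1}}

\title{\bf Simulating Local Greedy Algorithms\\ in $o(\log^2 n)$ Rounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The network decomposition of Linial and Saks (1991) turns every sequential greedy algorithm with local decisions into a randomized distributed algorithm that takes $O(\log^2 n)$ rounds. We give the first asymptotic improvement of this bound. Every SLOCAL algorithm of locality $r$ can be simulated in $O(r\log^2 n/\log\log n)$ rounds of the LOCAL model, with high probability. This improves the best known bounds for greedy coloring, for maximal independent sets in hypergraphs, and for maximal sets without a forbidden subgraph.

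The simulation rests on a new fact about graphs. The nodes of any $n$-node graph can be ordered so that the two ends of every descending path are at distance $O(\log^2 n/\log\log n)$, and such an order can be found in $O(\log^{3/2}n)$ rounds.

We also show that every greedy conflict coloring problem can be solved in arbitrarily dynamic networks with a sliding window of $O(\log^2 n)$ rounds, against an oblivious adversary.
\end{abstract}

\section{Introduction \& Related Work}

Many graph problems are solved by visiting the nodes one at a time and letting each node decide from the earlier decisions near it. Maximal independent set (MIS) and (degree+1)-coloring are the best known examples. A basic question of distributed computing is how fast a network can carry out such a process when all nodes act at once. The answer also bounds how far the effect of a change in the network has to spread.

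Bamberger, Kuhn and Maus \cite{BKM} studied networks whose edges may change in every round. They ask for an output that is valid with respect to the last $T$ graphs, observe that $T$ is bounded below by the static complexity of the problem, and achieve $T=O(\log n)$ for MIS and coloring. They leave open how far this extends. Two questions arise for greedy problems in general: how many rounds do they need in a static network, and do they have short windows in a dynamic one? We improve the known answer to the first question, and answer the second for all problems with pairwise constraints.

\mypara{Our Approach through the Lens of Coloring:}
Suppose each node takes the smallest color not used by its earlier neighbors. The color of $v$ then depends only on the nodes that $v$ reaches by repeatedly stepping to an earlier neighbor. Such paths may be very long; in a clique, one of them visits every node. This does no harm as long as they stay close to $v$, because $v$ can collect its surroundings and replay the relevant part of the process by itself. So we look for an order in which descending paths do not travel far.

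\mypara{Related Work on Simulating Greedy Algorithms:}
The general tool for this task is network decomposition \cite{AGLP}, a coloring of the nodes with $C$ colors in which every monochromatic component has diameter at most $D$. Handling the colors in turn takes $O(CD)$ rounds. Linial and Saks \cite{LS} achieved $C,D=O(\log n)$ with a randomized algorithm. Ghaffari, Kuhn and Maus \cite{GKM} formalized local sequential algorithms as the SLOCAL model and simulated them in this way. For locality $r$, the simulation takes $O(r\log^2 n)$ rounds.

Later work removed the randomness \cite{RG}, and Ghaffari and Grunau \cite{GG} brought the deterministic cost down to $\widetilde O(\log^2 n)$. The randomized bound did not move. It is unknown to us whether a better decomposition could improve it; the lower bound on $CD$ recorded in \cite{GG} is $\Omega((\log n/\log\log n)^2)$. Some individual problems have faster algorithms, notably MIS with $O(\log n)$ rounds \cite{ABI,Luby}. A lower bound of $\Omega(\log n/\log\log n)$ holds for greedy coloring \cite{Gav} and, by recent work of Khoury and Schild \cite{KS}, for MIS. See \cite{Roz} for a survey.

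\subsection{Contribution \& Techniques in a Nutshell}

Fix a linear order on the nodes of a graph. A path is \emph{descending} if each node on it is earlier than its predecessor. The \emph{dependency radius} of the order is the largest distance in the graph between the two ends of a descending path.

\begin{theorem}\label{thm:order}
There is a randomized LOCAL algorithm that runs in $O(\log^{3/2}n)$ rounds on any $n$-node graph and gives each node a key such that, w.h.p., the order of the keys has dependency radius $O(\log^2 n/\log\log n)$.
\end{theorem}

\begin{theorem}\label{thm:sim}
Every deterministic or randomized SLOCAL algorithm of locality $r\ge1$ can be simulated, w.h.p., in $O(r\log^2 n/\log\log n)$ rounds of the randomized LOCAL model.
\end{theorem}

Here w.h.p.\ means with probability at least $1-n^{-c}$, for an arbitrary constant $c\geq 1$. The proof combines two ideas.

\mypara{Many scales.} Suppose that halving the radius of a ball loses a factor of at most $2^\alpha$ in its size. Then a random clustering of radius $\alpha k$ leaves the center of the ball on a cluster boundary with probability about $1/k$. At a single scale, $\alpha$ can be as large as $\log n$. However, there are $\Theta(\log\log n)$ doubling scales between $\log n$ and $\log^{3/2}n$. At most of them, every given node has $\alpha=O(\log n/\log\log n)$.

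\mypara{Nested tags.} The first idea alone gains nothing. A good scale may have $k=\sqrt{\log n}$, and paying a factor $k$ in the radius for failure probability $1/k$ is far worse than repeating a small clustering $k$ times. We therefore stop discarding the nodes on cluster boundaries. A node receives a \emph{set} of random tokens, its tag, such that the tags of neighbors are nested. We process larger tags first, so tags can only grow along a descending path. The whole path then shares one token and stays near the node that created it. At radius $O(\alpha k)$, a node fails to get a tag with probability only $2^{-k}$. Large scales become as efficient as small ones, and every good scale contributes.

\mypara{Origin of the ideas.} Random head starts with exponential tails come from \cite{LS} and from Miller, Peng and Xu \cite{MPX}. Bounding the number of scales with fast growth is classical in region growing \cite{Sey,FRT}. The closest distributed use we know is by Davies-Peck \cite{DP}, who generalized the decomposition of \cite{MPX} to save a $\log\log n$ factor for approximate matching and vertex cover. Nested sets of nearby clusters correspond to the barycentric subdivision of the nerve of a cover, a standard device in dimension theory (see, e.g., \cite{LaS}). Even, Medina and Ron \cite{EMR} simulate greedy algorithms along orientations with short directed paths. We bound the distance between the ends of a path instead of its length.

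\subsection{Two Sample Problems: Greedy Coloring \& Hypergraph MIS}

A \emph{greedy coloring} is a proper coloring with positive integers in which every node of color $i$ has neighbors of all colors below $i$. For a fixed connected graph $F$, a node set is \emph{$F$-free} if the graph it induces has no subgraph isomorphic to $F$. Ghaffari and Grunau \cite{GG} name greedy coloring and maximal $F$-free sets as problems whose best randomized bound is $O(\log^2 n)$.

\begin{corollary}\label{cor:color}
A greedy coloring can be computed in $O(\log^2 n/\log\log n)$ rounds, w.h.p.
\end{corollary}

For hypergraphs, we assume as usual that the members of a hyperedge know it and are pairwise adjacent in the network. A set is independent if it contains no hyperedge.

\begin{corollary}\label{cor:mis}
A maximal independent set of an $n$-node hypergraph of any rank can be computed in $O(\log^2 n/\log\log n)$ rounds, w.h.p. The same holds for a maximal $F$-free set of a graph.
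\end{corollary}

\subsection{Highly Dynamic Networks}

Our second result replaces the problem-specific analyses of \cite{BKM} by a single algorithm for all greedy conflict coloring problems \cite{FHK}. In these problems, each node picks a label from a list, labels of neighbors must be compatible, and a compatible choice always exists. Section~\ref{sec:model} has the definitions.

\begin{theorem}\label{thm:dyn}
For every greedy conflict coloring problem there is an algorithm with the following guarantees against an oblivious adversary, for some $T=O(\log^2 n)$.
\begin{enumerate}
\item W.h.p., its output in every round is a $T$-dynamic solution.
\item If $v$ is awake and the edges incident to nodes within distance $T$ of $v$ do not change during rounds $r_1,\dots,r_2$, then the output of $v$ is the same in all rounds of $[r_1+T,r_2]$.
\end{enumerate}
\end{theorem}

\subsection{Outline}

Section~\ref{sec:model} defines the models. Section~\ref{sec:frame} turns tags into an order and an order into a simulation. Section~\ref{sec:tags} computes the tags and proves Theorems~\ref{thm:order} and~\ref{thm:sim} and their corollaries. Section~\ref{sec:dyn} proves Theorem~\ref{thm:dyn}, and Section~\ref{sec:disc} says what remains open.

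\section{Static and Dynamic Graph Models}\label{sec:model}

In the LOCAL model, the nodes of a graph $G$ have unique identifiers, private random bits and possibly inputs. They know an upper bound $n$ on their number, which we assume to be sufficiently large. In each synchronous round they exchange messages of unbounded size with their neighbors. We write $B(v,x)$ for the set of nodes within distance $x$ of $v$. Logarithms are to base $2$.

An \emph{SLOCAL algorithm of locality $r$} \cite{GKM} processes the nodes in an arbitrary order. When $v$ is processed, the algorithm reads the graph on $B(v,r)$ and the current states of these nodes. It then writes the state of $v$, which includes its output. A randomized algorithm finds its random bits in the initial states, and the order must be independent of them. To \emph{simulate} the algorithm is to produce its outputs for some such order.

A \emph{dynamic network} is a sequence of graphs $G_r=(V_r,E_r)$ with $V_1\subseteq V_2\subseteq\cdots$ and $|V_r|\le n$. The nodes of $V_r$ are \emph{awake} in round $r$ and communicate over $E_r$. They need not know $r$. An \emph{oblivious} adversary fixes the sequence in advance. As in \cite{BKM}, executions have length polynomial in $n$.

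\begin{definition}[Greedy conflict coloring]
Every node $v$ has lists of labels $L_v(0)\subseteq L_v(1)\subseteq\cdots$, determined by its identifier and input. For any two nodes, their identifiers and inputs determine which pairs of their labels are \emph{compatible}. The problem is \emph{greedy} if for all $v$ and $k$, and any labels of at most $k$ other nodes, some label in $L_v(k)$ is compatible with all of them.
\end{definition}

For example, (degree+1)-coloring has $L_v(k)=\{1,\dots,k+1\}$, and labels are compatible if they differ. In the language of \cite{BKM}, compatibility is the packing property and list membership is the covering property. Their notion of a solution becomes the following.

\begin{definition}[$T$-dynamic solution]
A \emph{$T$-dynamic solution} in round $r$ gives a label to every node that was awake in each of the rounds $r-T+1,\dots,r$. Two such nodes must have compatible labels if they were adjacent in all these rounds. The label of $v$ must lie in $L_v(k)$, where $k$ is the number of distinct neighbors $v$ had during these rounds.
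\end{definition}

\section{A Framework for Simulating Greedy Algorithms}\label{sec:frame}

A \emph{token} is an object that belongs to one node, its \emph{owner}.

\begin{definition}[Tagging]\label{def:tag}
A \emph{tagging of radius $x$} gives some of the nodes $v$ a nonempty finite set $S_v$ of tokens, called the \emph{tag} of $v$, such that:
\begin{enumerate}
\item[\textbf{T.1}] \emph{(close)} Every token of $S_v$ has its owner in $B(v,x-1)$.
\item[\textbf{T.2}] \emph{(nested)} If $u$ and $v$ are adjacent and both tagged, then $S_u\subseteq S_v$ or $S_v\subseteq S_u$.
\end{enumerate}
\end{definition}

A family of non-adjacent clusters is the special case in which every tag has one element.

\begin{lemma}\label{lem:order}
Consider taggings numbered $1,\dots,m$, of radii $\rho_1,\dots,\rho_m$, such that every node is tagged in at least one of them. Let $i(v)$ be the first tagging in which $v$ is tagged, and let $S_v$ be its tag there. Order the nodes lexicographically by the keys
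\[
\bigl(i(v),\,-|S_v|,\,\mathrm{ID}(v)\bigr).
\]
This order has dependency radius at most $2\sum_{i=1}^m\rho_i$.
\end{lemma}

\begin{proof}
Along a descending path, $i(v)$ never increases. The path therefore splits into consecutive segments, at most one for each value $i$.

Let $u'$ follow $u$ within the segment for $i$. Since $u'$ is earlier, $|S_{u'}|\ge|S_u|$. By T.2, this gives $S_u\subseteq S_{u'}$. So any token in the tag of the first node of the segment lies in all tags of the segment. By T.1, the segment stays within distance $\rho_i-1$ of the owner of this token, and its two ends are at distance at most $2\rho_i-2$. One more edge leads to the next segment. Summing over the segments proves the claim.
\end{proof}

Let $G^r$ be the graph in which two nodes are adjacent if their distance in $G$ is between $1$ and $r$.

\begin{lemma}\label{lem:sim}
Suppose the nodes hold keys whose order has dependency radius at most $\rho$ in $G^r$. Then the run of an SLOCAL algorithm of locality $r$ in this order can be simulated in $r(\rho+1)+1$ rounds.
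\end{lemma}

\begin{proof}
Let $D(v)$ be the set of nodes reached from $v$ by descending paths of $G^r$, including $v$. Then $D(v)\subseteq B(v,r\rho)$. Node $v$ collects the graph, the keys and the initial states on $B(v,r(\rho+1))$. This determines $D(v)$ and covers the $r$-ball of each of its members.

When a node $u\in D(v)$ is processed, it reads initial states and the states written by earlier nodes of $B(u,r)$. Those earlier nodes belong to $D(v)$. So $v$ can compute the states of all nodes of $D(v)$ in increasing order, ending with its own.
\end{proof}

\section{Tagging in General Graphs}\label{sec:tags}

It remains to tag every node with taggings whose radii sum to $O(\log^2 n/\log\log n)$. We first describe one tagging and then combine the scales.

\subsection{The Algorithm \textsc{Tag}}

The algorithm has integer parameters $\alpha$ and $k$ with $2\le k\le\alpha/2$. Put
\[
x=8\alpha k,\qquad \gamma=2^{1/(2k)}.
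\]

\begin{center}
\fbox{\parbox{0.93\textwidth}{
\textbf{Algorithm} \textsc{Tag}$(\alpha,k)$
\begin{enumerate}
\item Every node creates $k+1$ tokens. Their \emph{weights} $t(\cdot)$ are the first $k+1$ points of a Poisson process of rate $1$ on $(0,\infty)$. Different nodes use independent processes.
\item Node $v$ collects the tokens with owners in $B(v,x)$. We say that $v$ \emph{sees} them. For such a token $a$ with owner $w$, its \emph{cost} at $v$ is
\[
c_v(a)=t(a)\,\gamma^{\dist(v,w)}.
\]
\item A nonempty set $S$ of tokens is \emph{separated} at $v$ if all its owners lie in $B(v,x-1)$, and $c_v(b)>\gamma\,c_v(a)$ for every $a\in S$ and every $b\notin S$ seen by $v$.
\item If a separated set exists, $v$ takes the smallest one as its tag $S_v$. Otherwise it stays untagged.
\end{enumerate}}}
\end{center}

\begin{lemma}\label{lem:tag}
\textsc{Tag}$(\alpha,k)$ takes $x$ rounds and always produces a tagging of radius $x$. If
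\begin{equation}\label{eq:growth}
|B(v,x)|\le 2^{\alpha}\,|B(v,x/2)|,
\end{equation}
then $v$ stays untagged with probability at most $2^{-k}$.
\end{lemma}

We prove the deterministic and the probabilistic part separately.

\begin{lemma}\label{lem:nested}
If $u$ and $v$ are adjacent, $S_u$ is separated at $u$ and $S_v$ is separated at $v$, then one of the two sets contains the other.
\end{lemma}

\begin{proof}
Suppose that $a\in S_u\setminus S_v$ and $b\in S_v\setminus S_u$. Each of these tokens has its owner within distance $x-1$ of one of the two nodes, so both nodes see both tokens. The distances from $u$ and $v$ to any owner differ by at most $1$, so the costs of a token at $u$ and $v$ differ by a factor of at most $\gamma$. Separation at $u$ and then at $v$ gives
\[
c_u(b)>\gamma\,c_u(a)\ge c_v(a)>\gamma\,c_v(b)\ge c_u(b),
\]
a contradiction.
\end{proof}

\begin{lemma}\label{lem:prob}
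If \eqref{eq:growth} holds, then some set is separated at $v$ with probability at least $1-2^{-k}$.
\end{lemma}

\begin{proof}
For the analysis, extend each node's weights to its whole Poisson process. At $v$, the costs belonging to an owner $w\in B(v,x)$ form a Poisson process of rate $\lambda_w=\gamma^{-\dist(v,w)}$. Their union $C_1<C_2<\cdots$ is a Poisson process of rate $\Lambda=\sum_{w\in B(v,x)}\lambda_w$. For each $i$, the point $C_i$ has owner $w$ with probability $\lambda_w/\Lambda$. Each of $C_1,\dots,C_{k+1}$ is among the first $k+1$ points of its owner. These are therefore exactly the $k+1$ smallest costs that $v$ sees in the algorithm.

Consider two events:
\begin{itemize}
\item[$E_1$:] $C_{i+1}\le\gamma\,C_i$ for all $i=1,\dots,k$.
\item[$E_2$:] One of $C_1,\dots,C_k$ has its owner at distance exactly $x$ from $v$.
\end{itemize}
If neither occurs, there is an $i\le k$ with $C_{i+1}>\gamma\,C_i$, and the $i$ cheapest tokens form a separated set.

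The event $E_1$ implies $C_{k+1}\le\gamma^kC_1=\sqrt2\,C_1$. Given $C_{k+1}$, the points $C_1,\dots,C_k$ are distributed as $k$ independent uniform points of $(0,C_{k+1})$, listed in order. All of them would have to be at least $C_{k+1}/\sqrt2$. Hence
\[
\Pr(E_1)\le\bigl(1-1/\sqrt2\bigr)^k\le 3^{-k}.
\]

For $E_2$, the owners at distance $x$ have total rate at most $|B(v,x)|\,\gamma^{-x}$, while $\Lambda\ge|B(v,x/2)|\,\gamma^{-x/2}$. Also $\gamma^{x/2}=2^{2\alpha}$. By \eqref{eq:growth} and $\alpha\ge 2k$,
\[
\Pr(E_2)\le k\cdot\frac{|B(v,x)|}{|B(v,x/2)|}\cdot2^{-2\alpha}\le k\,2^{-\alpha}\le k\,4^{-k}.
\]
Finally, $3^{-k}+k4^{-k}=2^{-k}\bigl((2/3)^k+k2^{-k}\bigr)\le 2^{-k}(4/9+1/2)<2^{-k}$ for $k\ge2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tag}]
Only step 2 communicates, and it takes $x$ rounds. Property T.1 is part of the definition of a separated set, and T.2 is Lemma~\ref{lem:nested}. The probability bound is Lemma~\ref{lem:prob}.
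\end{proof}

\subsection{Proof of Theorem~\ref{thm:order}}

Fix the constant $c\ge1$ and set
\[
K=\Bigl\lfloor\tfrac12\log\log n\Bigr\rfloor,\qquad
\alpha=\Bigl\lceil\frac{2\log n}{K}\Bigr\rceil,\qquad
x_j=8\alpha\,2^j\quad(0\le j\le K).
\]
Since $K\le2^K\le\sqrt{\log n}$, we have $2^K\le\alpha/2$. So \textsc{Tag}$(\alpha,2^j)$ is defined for $1\le j\le K$, and its radius is $x_j$. For each such $j$, run
\[
m_j=\Bigl\lceil\frac{(c+1)\,\alpha}{2^j}\Bigr\rceil\le\frac{2(c+1)\,\alpha}{2^j}
\]
independent copies of it. Every copy runs on the whole graph, so all of them run in parallel, in $x_K=O(\log^{3/2}n)$ rounds. Number the copies in a fixed way and assign keys as in Lemma~\ref{lem:order}. A node that is never tagged takes the key $(\infty,0,\mathrm{ID})$.

\mypara{Every node is tagged.} Call $j\in\{1,\dots,K\}$ \emph{good} for $v$ if $|B(v,x_j)|\le2^\alpha|B(v,x_{j-1})|$. The ratios $|B(v,x_j)|/|B(v,x_{j-1})|$ are at least $1$ and their product is at most $n$. So at most $(\log n)/\alpha\le K/2$ indices are not good. For a good index, \eqref{eq:growth} holds with $x=x_j$. By Lemma~\ref{lem:tag} and independence, $v$ is untagged in all copies with probability at most
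\[
\prod_{j\text{ good}}2^{-2^jm_j}\le2^{-(K/2)(c+1)\alpha}\le n^{-(c+1)}.
\]
A union bound shows that all nodes are tagged with probability at least $1-n^{-c}$.

\mypara{The dependency radius.} If all nodes are tagged, Lemma~\ref{lem:order} bounds the dependency radius by
\[
2\sum_{j=1}^Km_jx_j\le32(c+1)K\alpha^2
=O\Bigl(\frac{\log^2n}{K}\Bigr)=O\Bigl(\frac{\log^2n}{\log\log n}\Bigr).\qquad\qed
\]

\subsection{Proof of Theorem~\ref{thm:sim} and Corollaries~\ref{cor:color} and~\ref{cor:mis}}

Run the algorithm of Theorem~\ref{thm:order} on $G^r$, with random bits independent of those of the SLOCAL algorithm. Each of its rounds takes $r$ rounds in $G$. Then apply Lemma~\ref{lem:sim}. This proves Theorem~\ref{thm:sim}.

Giving each node the smallest color absent from its earlier neighbors is an SLOCAL algorithm of locality $1$, and it produces a greedy coloring. For hypergraph MIS, a node joins unless it would complete a hyperedge together with earlier members. This also has locality $1$. For $F$-free sets, a node joins unless it would complete a copy of $F$. Since $F$ is connected, this has locality at most $|V(F)|$. In both cases a rejected node stays blocked, so the final set is maximal. \qed

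\section{Conflict Coloring in Highly Dynamic Networks}\label{sec:dyn}

We now prove Theorem~\ref{thm:dyn}. The difficulty is that a cluster may fall apart while its leader is working. We let every node prepare a plan \emph{before} the clusters are chosen. On a shrinking edge set, a node whose plan reaches $v$ has then always heard from $v$.

\subsection{The Algorithm \textsc{Plan}}

An instance that starts in round $s$ involves the nodes of $V_s$. In round $t$ it uses only the edges of $H_t=G_s\cap\dots\cap G_t$. A node achieves this by ignoring every neighbor that has missed a round. Thus $H_s\supseteq H_{s+1}\supseteq\cdots$.

The instance has $P$ phases of $2R+2$ rounds each, where $P,R=\Theta(\log n)$ are fixed below. All nodes begin undecided. For each phase, every node $w$ holds an independent \emph{shift} $\delta_w$, exponentially distributed with rate $1/4$.

\begin{center}
\fbox{\parbox{0.93\textwidth}{
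\textbf{One phase of} \textsc{Plan}
\begin{enumerate}
\item \emph{Report (one round).} Every node sends its identifier, its input and, if it is decided, its label. Each undecided node $v$ makes a \emph{record} of its own data and of the data received from its current neighbors $N_v$.
\item \emph{Gather ($R$ rounds).} All records are flooded. Then every node $w$ makes a \emph{plan}. It goes through the nodes $v$ whose records it has, in order of identifier. By a fixed rule, it gives $v$ a label in $L_v(|N_v|)$ that is compatible with the decided labels and the previously planned labels in $N_v$.
\item \emph{Scatter ($R$ rounds).} Every node $w$ floods its plan and $\delta_w$. Let $\tau(w,v)$ be the number of rounds this takes to reach $v$, with $\tau(v,v)=0$. The \emph{leader} of $v$ is the node $w$ that maximizes $\delta_w-\tau(w,v)$ among those that reached $v$.
\item \emph{Check (one round).} Neighbors exchange their leaders. If an undecided node has the same leader as all its current neighbors, it permanently takes the label from its leader's plan.
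\end{enumerate}}}
\end{center}

Plans exist because the problem is greedy.

\begin{lemma}\label{lem:safe}
The plan of the leader of an undecided node $v$ contains a label for $v$. When an instance ends, in round $t$, any two decided nodes adjacent in $H_t$ have compatible labels. The label of a decided node $v$ lies in $L_v(k)$, where $k$ is its degree in $G_s$.
\end{lemma}

\begin{proof}
Let $w$ be the leader of $v$. Its plan reached $v$ along a path of at most $R$ edges. The graphs $H_t$ only shrink, so this path was present throughout the preceding gather step. Hence $w$ received the record of $v$.

Let $u$ and $v$ be adjacent in the final graph, and so in all earlier ones. If they decide in the same phase, the check ensures that they use the same plan, and in this plan their labels are compatible. If $u$ decides in an earlier phase than $v$, its label appears in the record of $v$, and every plan respects it. The last claim follows from $|N_v|\le k$.
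\end{proof}

\begin{lemma}\label{lem:live}
Fix an instance and a node $v\in V_s$. There are independent events $A_1,\dots,A_P$, each of probability at least $1/2$, with the following property. If all shifts are less than $R$ and $A_i$ occurs, then $v$ is decided at the end of phase $i$.
\end{lemma}

\begin{proof}
Fix a phase, and let $H$ be the graph of its check round. For the analysis, continue the flooding of the scatter step on $H$ forever. This defines $\tau(w,u)\in\mathbb N_0\cup\{\infty\}$ for all nodes $w,u$. These numbers do not depend on the shifts, because the adversary is oblivious. An edge $\{u,v\}$ of $H$ is present throughout the flooding, so $\tau(w,u)\le\tau(w,v)+1$ and vice versa.

Let $A_i$ be the event that one of the values $\delta_w-\tau(w,v)$ exceeds all the others by more than $2$. It depends only on the shifts of this phase, which gives independence. We bound its probability as in \cite{MPX}. For $w$ with $\tau(w,v)<\infty$, put
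\[
M_w=\tau(w,v)+\max_{w'\ne w}\bigl(\delta_{w'}-\tau(w',v)\bigr),
\]
which is independent of $\delta_w$. For every $M\in[-\infty,\infty)$ we have $\Pr(\delta_w>M+2)\ge e^{-1/2}\Pr(\delta_w>M)$. Almost surely, exactly one $w$ has $\delta_w>M_w$. Summing over $w$ gives $\Pr(A_i)\ge e^{-1/2}>1/2$.

On $A_i$, the same node $w$ maximizes $\delta_w-\tau(w,u)$ for $u=v$ and for every neighbor $u$ of $v$ in $H$. The maximum at $u$ is at least $\delta_u\ge0$, so $\tau(w,u)\le\delta_w<R$. Thus $w$ does reach each such $u$ during the scatter step and becomes its leader. The check at $v$ succeeds.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:dyn}}

Let the execution have at most $n^a$ rounds. Put
\[
P=\lceil(a+c+2)\log n\rceil,\qquad R=\lceil4(a+c+3)\ln n\rceil,\qquad T=P(2R+2).
\]
As in \cite{BKM}, the awake nodes start a new instance in every round, and in round $r$ they output the result of the instance started in round $r-T+1$. Messages are labeled with the age of their instance, so no global clock is needed. Each node draws its $P$ shifts once, when it wakes up, and reuses them in all instances.

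Some shift is at least $R$ with probability at most $nP\,e^{-R/4}\le n^{-c-1}$. By Lemma~\ref{lem:live}, the probability that for some instance and node none of $A_1,\dots,A_P$ occurs is at most $n^{a+1}2^{-P}\le n^{-c-1}$. Outside these two events, every instance labels all its nodes. By Lemma~\ref{lem:safe}, the labels form a $T$-dynamic solution. This proves the first guarantee.

The result of an instance at $v$ is determined by the identifiers, inputs and shifts of the nodes within distance $T$ of $v$ in $G_s$, and by their incident edges during the $T$ rounds of the instance. Under the hypothesis of the second guarantee, these data are the same for all instances that run inside $[r_1,r_2]$. All of them give $v$ the same output. \qed

\section{Discussion}\label{sec:disc}

\subsection{One Order for All Greedy Algorithms}

The order of Theorem~\ref{thm:order} depends on the graph and not on the problem. It can be computed once and used for every greedy algorithm of locality $1$. In particular, every $n$-node graph has an acyclic orientation in which the ends of each directed path are at distance $O(\log^2n/\log\log n)$. If the graph is known in advance and only the inputs vary, the simulation therefore needs no randomness of its own.

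\subsection{Future Work}

Our gain is a factor of $\log\log n$. We have not lowered the exponent $2$, and we do not know whether this is possible. The factor equals, up to a constant, the number of doubling scales available below the running time, so a larger gain needs a further idea. We also do not improve the deterministic bound of \cite{GG}.

The gain does not yet carry over to dynamic networks. Tags rely on different nodes replaying the same computation from the same data, and deleted edges can leave them with different data. Theorem~\ref{thm:dyn} also pays for its generality. For the two problems treated in \cite{BKM}, that paper has a shorter window, tolerates stronger adversaries, and needs only a constant neighborhood to be static. Whether every greedy conflict coloring problem has a window of $o(\log^2 n)$ rounds remains open.

\end{document}
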